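\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{prop}{Proposition}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A Short Convergence Proof for Distributed Time-Varying Convex Optimization with Adaptive Signum Gains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, the convergence of the adaptive signum algorithms of Rahili and Ren for distributed time-varying convex optimization is given a short proof. The energy absorbed by the adaptive coupling is quadratic in the gains, while the energy supplied by the agents' optimization signals is at most linear in them. The gains are therefore bounded, and the disagreement that drives them is integrable. This one argument covers single-integrator dynamics, double-integrator dynamics and a shrinking boundary layer. The published tracking theorems are also shown to be false as printed, because they lack a bound on the Hessians that is uniform in time. Consensus and the dynamics of the summed gradient are derived from the published hypotheses alone. Tracking is then proved under uniform Hessian bounds, and a necessary and sufficient condition for it is given when the Hessians agree at all states.
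\end{abstract}

\section{Introduction}
In distributed optimization, each agent of a network knows one term of a cost function, and the agents must minimize the sum while interacting only with their neighbors. Fixed costs can be handled in discrete time \cite{NO} or in continuous time \cite{GC}. When the costs vary with time, the minimizer moves and has to be tracked.

Rahili and Ren \cite{RR} addressed this problem by combining a Newton-type signal at each agent with a signum coupling whose gains adapt. Their main results are the tracking theorems for single and double integrators, Theorems 3.9 and 4.3 of \cite{RR}. Theorem 4.9 there treats a continuous approximation of the signum function. Their consensus proofs use Lyapunov functions in which the gains are compared with a suitably large target value. They require a weighted incidence matrix, estimates of double sums over the agents, a Schur complement and Barbalat's lemma. The continuous variant needs a second block matrix, an auxiliary parameter and a comparison lemma.

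The target-gain construction is also used in adaptive average tracking \cite{Zhao}. Later work on time-varying optimization modifies the algorithm to allow inequality constraints \cite{SR} or different Hessians \cite{JWW}. We are not aware of another proof of the theorems of \cite{RR}.

The proof given here starts from the fact that the gains record the past disagreement. If $\beta$ is the vector of gains, the coupling has absorbed exactly $\frac12\norm{\beta(t)}^2-\frac12\norm{\beta(0)}^2$ units of energy by time $t$. The optimization signals have supplied at most a constant times $\norm{\beta(t)}$. Hence $\beta$ is bounded, and consensus follows by monotone convergence. None of the tools listed above is needed, and the same lemma serves all three algorithms.

The ingredients have precedents. Bounding an adaptive gain through an integrated inequality in that gain is an idea from high-gain adaptive stabilization \cite{Nus,WB}. Working with a linear combination of position and velocity errors is standard in sliding-mode control \cite{SL}. The energy in Section \ref{sec:double} is the quadratic form of \cite{RR} with the square completed, and the summed variables $g$ and $w$ are taken, up to a sign, from \cite{RR}. Lemma \ref{lem:limit} is folklore, and its application to a cube follows Tao \cite{Tao}; see also \cite{FW}.

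One correction is unavoidable. The three theorems assume only that the Hessians are invertible at each time, and in that form they are false (Example \ref{ex:flat}). A small gradient does not force a small distance to the minimizer if the cost flattens out. Accordingly, we establish three things: 1) Under the published hypotheses alone, the agents reach consensus and the summed gradient obeys a linear differential equation. 2) The published tracking conclusion holds under uniform Hessian bounds, of the kind assumed in \cite{JWW}. Every example given for these algorithms in \cite{RR} satisfies them. 3) If the Hessians agree at all states, tracking holds if and only if an explicit condition on that linear equation is met. The other algorithms of \cite{RR} are not considered.

Section \ref{sec:prelim} fixes the notation and proves the two lemmas behind the argument. Sections \ref{sec:single} and \ref{sec:double} apply them to single and double integrators. Section \ref{sec:examples} contains the counterexamples. The Appendix verifies the boundedness hypothesis of \cite{RR} for quadratic costs.

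\section{Notations and Preliminaries}\label{sec:prelim}
The Euclidean norm and the induced matrix norm are written $\norm{\cdot}$, and $\mathcal L_p$ stands for $L^p[0,\infty)$. The graph $\mathcal G$ is fixed and undirected, with nodes $1,\dots,N$, $N\ge2$, edge set $\mathcal E$ and neighbor sets $N_i$. Sums over $\mathcal E$ count each edge once.

Vectors $y_1,\dots,y_N\in\mathbb R^m$ are stacked into $y\in\mathbb R^{Nm}$. Let $\mathcal Z=\{y:\sum_iy_i=0\}$, and let $\Pi$ be the orthogonal projection onto $\mathcal Z$. The Laplacian acts by $(Ly)_i=\sum_{j\in N_i}(y_i-y_j)$. If $\mathcal G$ is connected, then $y^TLy\ge\lambda_2\norm y^2$ on $\mathcal Z$, where $\lambda_2>0$ is the second smallest eigenvalue of the graph Laplacian.

The \emph{adaptive coupling} $R$ driven by a continuous signal $y(t)\in\mathcal Z$ is
\begin{equation}\label{coupling}
R_i=\sum_{j\in N_i}\beta_{ij}\sgn(y_i-y_j),\qquad \dot\beta_{ij}=\norm{y_i-y_j}_1,
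\end{equation}
where $\sgn$ acts componentwise and $\beta_{ij}(0)=\beta_{ji}(0)\ge0$. The gains are symmetric, nonnegative and nondecreasing. They form a vector $\beta\in\mathbb R^{|\mathcal E|}$.

As in \cite{RR}, all statements concern a Filippov solution \cite{Fil} of the closed loop on $[0,\infty)$. Such a solution is locally absolutely continuous. It satisfies the equations almost everywhere with $\sgn(y_i-y_j)$ replaced by some $\sigma_{ij}=-\sigma_{ji}\in[-1,1]^m$ for which $(y_i-y_j)^T\sigma_{ij}=\norm{y_i-y_j}_1$. Indeed, these choices define an upper semicontinuous map with compact convex values that contains the vector field, so it contains the Filippov regularization. Relations between derivatives are understood almost everywhere.

Pairing the two ends of each edge gives
\begin{equation}\label{power}
\sum_iR_i=0,\qquad
y^TR=\sum_{\mathcal E}\beta_{ij}\dot\beta_{ij}=\frac{d}{dt}\frac{\norm\beta^2}{2}\ge0 .
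\end{equation}

\begin{lemma}\label{lem:gain}
Let $\mathcal G$ be connected. If a locally absolutely continuous function $E\ge0$ satisfies
\begin{equation}\label{balance}
\dot E\le c\norm y-y^TR
\end{equation}
for a constant $c\ge0$, then $\beta$ is bounded and $y\in\mathcal L_1$.
\end{lemma}
\begin{IEEEproof}
Since $y\in\mathcal Z$, the vector $y_i$ is the average over $j$ of $y_i-y_j$. Following a simple path from $i$ to each $j$ gives $\norm{y_i}\le\sum_{\mathcal E}\dot\beta_{kl}$. Hence, with $\kappa=\sqrt{N|\mathcal E|}$,
\begin{equation}\label{record}
\int_0^t\norm y\,d\tau\le\kappa\norm{\beta(t)} .
\end{equation}
Integrating \eqref{balance} and using \eqref{power} and \eqref{record}, we get
\[
\tfrac12\norm{\beta(t)}^2\le E(0)+\tfrac12\norm{\beta(0)}^2+c\kappa\norm{\beta(t)} .
\]
So $\beta$ is bounded, and $y\in\mathcal L_1$ by \eqref{record}.
\end{IEEEproof}

\begin{lemma}\label{lem:limit}
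Let $E\ge0$ be locally absolutely continuous. If $\dot E\le q$ for some $q\in\mathcal L_1$, and $E^p\in\mathcal L_1$ for some $p>0$, then $E(t)\to0$.
\end{lemma}
\begin{IEEEproof}
The function $E(t)-\int_0^tq\,d\tau$ is nonincreasing and bounded below, so $E$ has a limit. The limit is zero because $E^p$ is integrable.
\end{IEEEproof}

\section{Time-Varying Convex Optimization for Single-Integrator Dynamics}\label{sec:single}
Agent $i$ has position $x_i\in\mathbb R^m$ and a private cost $f_i(x,t)$ with Hessian $H_i(x,t)$. The team cost is $F=\sum_if_i$, and $x^*(t)$ is its minimizer. The goal is
\begin{equation}\label{goal}
\lim_{t\to\infty}\,[x_i(t)-x^*(t)]=0,\qquad i=1,\dots,N.
\end{equation}
The algorithms and the chain rule presuppose that $\nabla f_i$ is $C^1$ in $(x,t)$ in this section and $C^2$ in the next, and we assume so. When their arguments are omitted, $\nabla f_i$ and $H_i$ are evaluated at $(x_i,t)$. Put
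\[
S_i=H_i^{-1}(\nabla f_i+\partial_t\nabla f_i),\qquad g=\sum_i\nabla f_i .
\]
Let $\bar x=\frac1N\sum_ix_i$, and let $e_X=\Pi X$, where $X$ stacks the positions.

The single-integrator algorithm of \cite{RR} is
\begin{equation}\label{alg1}
\dot x_i=-R_i+\phi_i,\qquad \phi_i=-S_i,
\end{equation}
where $R$ is the coupling \eqref{coupling} driven by $y=e_X$. Note that $y_i-y_j=x_i-x_j$. Besides connectivity, the hypotheses of \cite{RR} are the following three.

\begin{assumption}\label{as:cost}
The team cost is convex in $x$ and has a continuous minimizer $x^*(t)$. Every $H_i(x,t)$ is invertible.
\end{assumption}
\begin{assumption}\label{as:phi}
There is a constant $\bar\phi$ with $\norm{\phi_i-\phi_j}\le\bar\phi$ for all $i,j,t$.
\end{assumption}
\begin{assumption}\label{as:same}
At each time, the matrices $H_i(x_i(t),t)$ have a common value $H(t)$.
\end{assumption}

Assumption \ref{as:same} is the weaker of the two possible readings of the hypothesis in \cite{RR}. The stronger one is that $H_i(x,t)=H(t)$ for all $x$, $t$ and $i$. In that case we call the Hessians \emph{globally identical}.

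The next assumption is the uniformity missing from \cite{RR}. It is used only where explicitly stated. It holds whenever all $H_i(x,t)$ lie between two fixed positive multiples of the identity.

\begin{assumption}\label{as:unif}
There are constants $\underline h,\bar h,\rho>0$ such that, for all $t$: (a) $\nabla^2F(x,t)\ge\underline hI$ when $\norm{x-x^*(t)}\le\rho$; (b) $\norm{H_i(x,t)}\le\bar h$ for all $i$ when $x$ is in the convex hull of the agents' positions.
\end{assumption}

\begin{lemma}\label{lem:dist}
Suppose that Assumption \ref{as:cost} holds and $e_X\to0$. (i) Under Assumption \ref{as:unif}, $g\to0$ implies \eqref{goal}. (ii) If the Hessians are globally identical, \eqref{goal} is equivalent to $H^{-1}g\to0$.
\end{lemma}
\begin{IEEEproof}
Since $e_X\to0$, \eqref{goal} means that $z=\bar x-x^*\to0$. Recall that $\nabla F(x^*,t)=0$. For (i), integrating $\nabla^2F\ge0$ from $x^*$ to $\bar x$ gives $z^T\nabla F(\bar x,t)\ge\underline h\norm z\min\{\norm z,\rho\}$. Thus
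\[
\underline h\min\{\norm z,\rho\}\le\norm{\nabla F(\bar x,t)}\le\norm g+\bar h\sum_i\norm{x_i-\bar x},
\]
which tends to zero. For (ii), the gradients are affine, so $g=\sum_iH(x_i-x^*)=NHz$.
\end{IEEEproof}

Proposition \ref{prop:single} gives consensus, and Theorem \ref{thm:single} then gives tracking. Let $\Phi$ stack the $\phi_i$. Assumption \ref{as:phi} implies $\norm{\Pi\Phi}\le c$, where from now on $c=\sqrt N\bar\phi$.

\begin{prop}\label{prop:single}
If $\mathcal G$ is connected and Assumption \ref{as:phi} holds, then along \eqref{alg1} the gains are bounded and $e_X\to0$.
\end{prop}
\begin{IEEEproof}
We have $\dot y=\Pi\Phi-R$, so $E=\frac12\norm y^2$ satisfies \eqref{balance}. By Lemma \ref{lem:gain}, $\beta$ is bounded and $y\in\mathcal L_1$. Since $\dot E\le c\norm y$, Lemma \ref{lem:limit} with $p=1/2$ gives $E\to0$.
\end{IEEEproof}

\begin{theorem}\label{thm:single}
Let $\mathcal G$ be connected and let Assumptions \ref{as:cost}--\ref{as:same} hold. Along \eqref{alg1}, the agents reach consensus and $g(t)=e^{-t}g(0)$. Moreover:
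\begin{enumerate}
\item[(i)] Under Assumption \ref{as:unif}, the goal \eqref{goal} is achieved.
\item[(ii)] If the Hessians are globally identical, \eqref{goal} is achieved if and only if $e^{-t}H(t)^{-1}g(0)\to0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Since $\sum_iR_i=0$ and the Hessians agree,
\[
\dot g=\sum_i(H\dot x_i+\partial_t\nabla f_i)=\sum_i(-HS_i+\partial_t\nabla f_i)=-g .
\]
Now apply Proposition \ref{prop:single} and Lemma \ref{lem:dist}.
\end{IEEEproof}

\section{Time-Varying Convex Optimization for Double-Integrator Dynamics}\label{sec:double}
\subsection{Distributed Optimization Using the Signum Function}
Now $\dot x_i=v_i$. Let $V$ stack the velocities and let $e_V=\Pi V$. For constants $\mu,\alpha,\gamma,\zeta>0$, the algorithm of \cite{RR} is
\begin{equation}\label{alg2}
\dot V=-\mu LX-\alpha LV-R+\Phi,
\end{equation}
where $R$ is the coupling \eqref{coupling} driven by $y=\gamma e_X+\zeta e_V$, and
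\begin{align*}
\phi_i={}&-H_i^{-1}\Big(\partial_t\frac{d}{dt}\nabla f_i+\frac{d}{dt}\nabla f_i\Big)-H_i\nabla f_i\\
&+H_i^{-1}\dot H_iH_i^{-1}(\partial_t\nabla f_i+\nabla f_i).
\end{align*}
Here $\partial_t$ is taken with $x_i$ and $v_i$ fixed, so it commutes with the total derivative $d/dt$. By the product rule,
\begin{equation}\label{phi2}
\phi_i=-\dot S_i-H_i\nabla f_i .
\end{equation}
In this section Assumption \ref{as:phi} refers to this $\phi_i$. The gain condition in \cite{RR} is $\gamma<\alpha\zeta\lambda_2$. We also allow equality.

\begin{prop}\label{prop:double}
If $\mathcal G$ is connected, $\gamma\le\alpha\zeta\lambda_2$ and Assumption \ref{as:phi} holds, then along \eqref{alg2} the gains are bounded and $e_X,e_V\to0$.
\end{prop}
\begin{IEEEproof}
Put $A=\alpha\zeta L-\gamma I$ and $B=\mu\zeta L$. These matrices are symmetric, with $A\ge0$ and $B>0$ on $\mathcal Z$, and
\[
\dot y=-Ae_V-Be_X+\zeta(\Pi\Phi-R).
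\]
Take the inner product with $y=\gamma e_X+\zeta e_V$. Since $e_V=\dot e_X$, the cross terms form a derivative. Thus the energy
\[
E=\frac1{2\zeta}\Big(\norm y^2+e_X^T(\gamma A+\zeta B)e_X\Big)
\]
satisfies
\[
\dot E=-e_V^TAe_V-\frac\gamma\zeta\,e_X^TBe_X+y^T(\Pi\Phi-R),
\]
and \eqref{balance} follows. By Lemma \ref{lem:gain}, $\beta$ is bounded and $y\in\mathcal L_1$.

Variation of constants in $\zeta\dot e_X=-\gamma e_X+y$ gives
\[
\gamma\int_0^\infty\norm{e_X}\,dt\le\zeta\norm{e_X(0)}+\int_0^\infty\norm y\,dt ,
\]
so $E^{1/2}\in\mathcal L_1$. Since $\dot E\le c\norm y$, Lemma \ref{lem:limit} gives $E\to0$. Hence $y$, $e_X$ and $e_V=(y-\gamma e_X)/\zeta$ tend to zero.
\end{IEEEproof}

\begin{theorem}\label{thm:double}
Let $\mathcal G$ be connected, let $\gamma\le\alpha\zeta\lambda_2$, and let Assumptions \ref{as:cost}--\ref{as:same} hold. Along \eqref{alg2}, the positions and velocities reach consensus, and $g$ and $w=\sum_i(v_i+S_i)$ solve
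\begin{equation}\label{osc}
\dot g=-g+H(t)w,\qquad \dot w=-H(t)g .
\end{equation}
Both are bounded, and $g\in\mathcal L_2$. Moreover:
\begin{enumerate}
\item[(i)] Under Assumption \ref{as:unif}, the goal \eqref{goal} is achieved.
\item[(ii)] If the Hessians are globally identical, \eqref{goal} is achieved if and only if this solution of \eqref{osc} has $H^{-1}g\to0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Consensus is Proposition \ref{prop:double}. The chain rule gives $\frac{d}{dt}\nabla f_i=H(v_i+S_i)-\nabla f_i$. Summing over $i$ gives the first equation in \eqref{osc}. The second follows from $\sum_i\dot v_i=\sum_i\phi_i$ and \eqref{phi2}. As $H$ is symmetric,
\[
\frac{d}{dt}\big(\norm g^2+\norm w^2\big)=-2\norm g^2 ,
\]
so $g$ and $w$ are bounded and $g\in\mathcal L_2$.

Under Assumption \ref{as:unif}, \eqref{osc} gives $\norm{\dot g}\le C$ for a constant $C$. Then $\frac{d}{dt}\norm g^3\le3C\norm g^2$, and Lemma \ref{lem:limit} with $E=\norm g^3$ and $p=2/3$ gives $g\to0$. Both (i) and (ii) now follow from Lemma \ref{lem:dist}.
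\end{IEEEproof}

\subsection{Distributed Optimization Using a Shrinking Boundary Layer}
The continuous variant in \cite{RR} replaces \eqref{coupling} by
\begin{equation}\label{layer}
\begin{gathered}
R_i=\sum_{j\in N_i}\beta_{ij}\sigma_{ij},\qquad \dot\beta_{ij}=(y_i-y_j)^T\sigma_{ij},\\
\sigma_{ij}=\frac{y_i-y_j}{\norm{y_i-y_j}+\epsilon e^{-\delta t}},
\end{gathered}
\end{equation}
with $\epsilon,\delta>0$. Theorem 4.9 of \cite{RR} imposes three inequalities on the coefficients, the first of which implies $\gamma<\alpha\zeta\lambda_2$. No further condition on them is needed.

\begin{theorem}\label{thm:layer}
Proposition \ref{prop:double} and Theorem \ref{thm:double} remain true with the coupling \eqref{layer}.
\end{theorem}
\begin{IEEEproof}
The gains are still nondecreasing, and \eqref{power} still holds. Since $\norm{y_i-y_j}\le\dot\beta_{ij}+\epsilon e^{-\delta t}$, the right side of \eqref{record} increases only by the constant $\sqrt N|\mathcal E|\epsilon/\delta$. So Lemma \ref{lem:gain} holds with the same proof. No other property of the coupling was used.
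\end{IEEEproof}

\section{Examples and Discussion}\label{sec:examples}
This section shows that \eqref{goal} does not follow from the published hypotheses. It is not used in the proofs above.

In both examples $m=1$ and $f_i(x,t)=\frac12H(t)x^2$, with $H$ smooth and positive, so $x^*=0$. The graph is any connected graph, and the coefficients are any admissible ones. All gains start at zero, and all agents follow one trajectory $x(t)$. The couplings then vanish, and Assumptions \ref{as:cost}--\ref{as:same} hold with globally identical Hessians.

\begin{example}\label{ex:flat}
Let $H(t)=e^{-t}$, so that $S_i=0$. The algorithm \eqref{alg1} becomes $\dot x=0$, which has the solution $x\equiv1$. The algorithm \eqref{alg2} becomes $\ddot x=-e^{-2t}x$, which has the solution
\[
x(t)=\sum_{n\ge0}\frac{(-1/4)^n}{(n!)^2}\,e^{-2nt}\longrightarrow1 .
\]
In both cases \eqref{goal} fails. This contradicts Theorems 3.9, 4.3 and 4.9 of \cite{RR} as printed. Assumption \ref{as:unif}(b) holds here, so part (a) cannot be omitted.
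\end{example}

\begin{example}\label{ex:steep}
For double integrators, Assumption \ref{as:unif}(b) cannot be omitted either. For $n\ge1$, let $J_n=[n\pi,n\pi+1/n]$ and $u_n=n\pi+\pi/2$. Choose a smooth function $q:[0,\infty)\to(0,\frac12]$ that equals $\frac12$ on every $J_n$ and at every $u_n$, and has finite integral outside $\bigcup_nJ_n$. Then
\[
\int_0^\infty q(u)\,du=\infty,\qquad \int_0^\infty q(u)\sin^2u\,du<\infty,
\]
because $J_n$ contributes $1/(2n)$ to the first integral and at most $n^{-3}$ to the second.

Define $\theta(t)$ for all $t\ge0$ by $t=\int_0^{\theta(t)}q(u)\,du$. Then $\dot\theta=1/q(\theta)\ge2$ and $\sin^2\theta\in\mathcal L_1$. Put
\[
H=\dot\theta+\sin\theta\cos\theta,\qquad r(t)=\exp\Big(-\int_0^t\sin^2\theta\,d\tau\Big).
\]
Thus $H\ge3/2$, and $r$ decreases to a limit $r_\infty>0$. Differentiation shows that $(g,w)=Nr\,(\sin\theta,\cos\theta)$ solves \eqref{osc}.

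Set $x=g/(NH)$. The first equation in \eqref{osc} gives $w=N(\dot x+S_i)$, and the second gives $\ddot x=\phi_i$. So $x$ solves \eqref{alg2}. At the times when $\theta=u_n$, which tend to infinity, $H=2$ and $|x|=r/2\ge r_\infty/2$. Hence \eqref{goal} fails although the costs are uniformly strongly convex.
\end{example}

For single integrators with globally identical Hessians, Theorem \ref{thm:single}(ii) shows that no upper bound on $H$ is needed. We do not claim that Assumption \ref{as:unif} is the weakest possible condition when the Hessians agree only along the solution.

\section{Conclusions}
The adaptive signum algorithms of \cite{RR} have been analyzed by comparing a quadratic and a linear function of the gains. This comparison gave consensus for single integrators, for double integrators and for a shrinking boundary layer. Summing over the agents then gave a linear equation for the summed gradient. The step from this equation to tracking was shown to fail under the printed hypotheses. It was proved under uniform Hessian bounds and characterized exactly for globally identical Hessians.

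\appendix
Assumption \ref{as:phi} is a condition on the solution. For the costs used as examples in \cite{RR}, the proofs above also verify it. Let $\nabla f_i=Hx+b_i(t)$ with $H$ constant and positive definite, so that $S_i=x_i+H^{-1}(b_i+\dot b_i)$.

For single integrators, suppose that all $b_i-b_j$ and their first derivatives are bounded. Then $\Pi\Phi=-e_X+d$ with $d$ bounded. The term $-e_X$ only decreases $\dot E$, so the proof of Proposition \ref{prop:single} applies with $c=\sup_t\norm d$.

For double integrators, suppose that the second derivatives of $b_i-b_j$ are bounded as well. By \eqref{phi2},
\[
\Pi\Phi=-e_V-(I_N\otimes H^2)e_X+d
\]
with $d$ bounded. Add $\zeta I$ to $A$ and $\zeta(I_N\otimes H^2)$ to $B$. The proof of Proposition \ref{prop:double} then applies with $d$ in place of $\Pi\Phi$, for either coupling.

In both cases the consensus errors tend to zero without Assumption \ref{as:phi} having been used. Hence $\Pi\Phi$ is bounded, which is Assumption \ref{as:phi}. Assumptions \ref{as:cost}, \ref{as:same} and \ref{as:unif} hold because $H$ is constant and positive definite, so \eqref{goal} follows.

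\end{document}
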